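\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\mult}{\mathbb{H}^\infty_d}
\newcommand{\ball}{\B^d_{\aleph_0}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hol}{Hol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}{Question}

\title[NC Blaschke-Singular-Outer Factorization by Division]{A Short Proof of the Non-commutative Blaschke-Singular-Outer Factorization}
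\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-zero function in the Hardy space of the disk is the product of a Blaschke product, a zero-free inner function and an outer function. Jury, Martin and Shamovich showed that the same is true in the full Fock space, regarded as a Hardy space in several non-commuting variables.

We give a short proof of their theorem from first principles. The elements of Fock space that vanish on the variety of $H$ are those of the form $Hu$, where $u$ is a power series with radius of convergence at least one. Sorting the terms of $u$ by their last letter shows that these elements are the multiples of a single inner function, which is the Blaschke factor of $H$.
\end{abstract}

\maketitle

\section{Introduction}

F.~Riesz showed that the zeros of a non-zero function $h$ in the Hardy space $H^2(\D)$ can be divided out without leaving that space \cite{Riesz}. This leads to the canonical factorization
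$$ h = b \cdot s \cdot f $$
into a Blaschke product, a singular inner function and an outer function \cite[Chapter 5]{Hoff}. The factor $b$ can be found without listing any zeros. It is the inner function that Beurling's theorem attaches to the shift-invariant subspace $H^2(\D) \cap h \cdot \Hol(\D)$.

The non-commutative (NC) counterpart of $H^2(\D)$ is the full Fock space $\hardy$ of square-summable power series in $d$ free variables, and that of $H^\infty(\D)$ is its left multiplier algebra $\mult$. These series define functions on the NC unit ball of strict row contractions \cite{Pop-freeholo}. Beurling's theorem and the inner-outer factorization were carried over to this setting by Popescu \cite{Pop-char,Pop-mult}, Arias and Popescu \cite{AP}, and Davidson and Pitts \cite{DP}. For $d \geq 2$, however, an invariant subspace may need many inner generators. So it is not clear that the \emph{singularity space} $\sS(H)$, which consists of the elements of $\hardy$ vanishing on the NC variety of $H$, determines a scalar Blaschke factor. Jury, Martin and Shamovich proved that it does \cite[Theorem 5.10]{JMS}.

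\begin{thm*}[NC Blaschke-Singular-Outer factorization, Theorem \ref{main}]
Let $p \in \{2,\infty\}$ and $0 \neq H \in \mathbb{H}^p_d$. There are an NC Blaschke inner $B$, an NC singular inner $S$ and an NC outer $F \in \mathbb{H}^p_d$ such that $H = B \cdot S \cdot F$. The NC varieties of $B$ and $H$ coincide, and the three factors are determined up to unimodular constants.
\end{thm*}

The proof in \cite{JMS} writes $\sS(H)$ as the range of a possibly infinite row of inner functions, and then shows that the row has length one. That step uses an idempotent-valued NC function, a monotonicity theorem for wandering dimensions, strong convergence of the range projections of dilates, and a limit of inner-outer factorizations. Kumar and Sampat recently recovered the factorization, in its transposed form, by another route \cite[Theorem 6.8]{KS}. They start from a unitary realization of a contractive function that does not vanish at the origin, develop a theory of Jordan jets for it, and split the realization along a subspace generated by the jets.

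The proof given here needs none of these tools. Let $\sO$ be the algebra of free power series with radius of convergence at least one. We first show that
\begin{equation} \label{intro}
\sS(H) = \hardy \cap H \cdot \sO .
\end{equation}
If $Hu$ is in this space and $u(0)=0$, then $u = \sum_k u^{(k)} \z_k$, and each $Hu^{(k)}$ is square-summable because its coefficients are among those of $Hu$. So $\sS(H)$ has a single inner generator $B$. Now $B$ and $H$ divide each other in $\sO$, and the theorem follows. The argument takes no limit as the radius tends to one, and it treats unbounded functions and zeros at the origin along with all others.

Several ingredients have earlier sources. Equation \eqref{intro} is a principal-ideal case of the analytic Nullstellensatz of Augat, Martin and Shamovich \cite{AMS}, which extends a theorem of Bergman \cite[Theorem 6.3]{HM}. Our direct proof of it follows \cite[Corollary 4.7]{JMS} in testing at the dilated free shift and factoring the dilate. Lemma \ref{outer} is a form of \cite[Theorem 4.2]{JMS}, with a Neumann series in place of a weak compactness argument. In one variable, the link between division and the codimension one property of an invariant subspace is well known; see Richter \cite{Richter}. Deleting last letters is a standard device for free algebras \cite{Cohn}, and it is applied to the kernel of a row multiplier in \cite[Lemma 5.9]{JMS}. Our contribution is to apply it to the quotient $u$, where it replaces the whole of the limiting argument of \cite{JMS}. Everything that we use is proved below, including the inner-outer factorization.

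\subsection*{Outline}
Section \ref{sec:prelim} fixes notation and reproves the standard facts about Fock space that we need. Section \ref{sec:var} introduces NC varieties and establishes \eqref{intro}. The factorization theorem is proved in Section \ref{sec:main}, and Section \ref{sec:outlook} comments on the infinite level.

\section{Preliminaries: Fock Space as a space of power series} \label{sec:prelim}

We work with formal power series $f = \sum_\alpha \hat f_\alpha \z^\alpha$ in non-commuting variables $\z_1, \dots, \z_d$. Here $\alpha$ runs over the words in the letters $1, \dots, d$, the length of $\alpha$ is $|\alpha|$, and $f(0)$ is the constant term. The lowest homogeneous parts of two non-zero series have a non-zero product, so there are no zero divisors. In particular, non-zero factors can be cancelled, and $fg=1$ implies $gf=1$. For $r>0$ the dilation
$$ f \mapsto f_r := \sum_\alpha r^{|\alpha|} \hat f_\alpha \z^\alpha $$
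is an automorphism of the algebra of formal series. Put
$$ \hardy := \Big\{ f \ \Big| \ \|f\|^2 := \sum_\alpha |\hat f_\alpha|^2 < \infty \Big\}, \qquad \sO := \{ f \mid f_r \in \hardy \text{ for all } 0<r<1 \}. $$
Let $\mult$ be the set of series $f$ for which $h \mapsto fh$ is a bounded operator on $\hardy$. Then $\mult \subseteq \hardy \subseteq \sO$. In \cite{JMS} the first two spaces are written $H^\infty(\B^d_\N)$ and $H^2(\B^d_\N)$; for the description of $\mult$ as the bounded NC functions on the ball, see \cite{Pop-freeholo,SSS}. Each coefficient of $fh$ involves only finitely many coefficients of $h$. Hence a bounded operator that agrees with $h \mapsto fh$ on polynomials agrees with it on all of $\hardy$.

\subsection{Evaluation}
The \emph{NC unit ball} $\ball$ consists of the tuples $Z = (Z_1, \dots, Z_d)$ of operators on a finite-dimensional or separable Hilbert space such that $\|Z\|^2 := \| \sum_k Z_k Z_k^* \| < 1$. As in \cite{JMS}, the infinite level is included. The \emph{left free shifts} $L_k h := \z_k h$ are isometries of $\hardy$ with orthogonal ranges, so $rL \in \ball$ and $\|rL\| = r$ for $0<r<1$.

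Let $f \in \hardy$ and $Z \in \ball$. The operator $\sum_{|\alpha|=n} \hat f_\alpha Z^\alpha$ is the product of the row $(Z^\alpha)_{|\alpha|=n}$, of norm at most $\|Z\|^n$, and the column $(\hat f_\alpha I)_{|\alpha|=n}$, of norm $(\sum_{|\alpha|=n} |\hat f_\alpha|^2)^{1/2}$. By the Cauchy--Schwarz inequality, the sum $f(Z)$ of these operators over $n \geq 0$ converges absolutely, and
\begin{equation} \label{eval}
\| f(Z) \| \leq \frac{\|f\|}{\sqrt{1 - \|Z\|^2}} .
\end{equation}
The sum also converges absolutely for $f \in \sO$, since $f(Z) = f_r(Z/r)$ when $\|Z\|<r<1$. The operator $f(rL)$ is left multiplication by $f_r$. Thus $(fg)_r = f(rL) g_r \in \hardy$ for $f,g \in \sO$, and $\sO$ is an algebra. Multiplying absolutely convergent series gives $(fg)(Z) = f(Z)g(Z)$. A \emph{unit} will mean an invertible element of $\sO$. All the values of a unit are invertible operators.

\subsection{Inner and outer functions}
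A closed subspace $\sM \subseteq \hardy$ is \emph{right invariant} if $\sM \z_k \subseteq \sM$ for every $k$. Right multiplications by the variables are isometries with orthogonal ranges, so $\bigoplus_k \sM \z_k$ is then a closed subspace of $\sM$. For $H \in \hardy$, let $[H]$ be the closure of $\{ Hq \mid q \text{ a polynomial} \}$; it is right invariant.

\begin{defn}
A series $\Theta \in \mult$ is \emph{NC inner} if $h \mapsto \Theta h$ is an isometry of $\hardy$. A series $F \in \hardy$ is \emph{NC outer} if $[F] = \hardy$.
\end{defn}

The next two statements and their proofs are standard \cite{Pop-char,Pop-mult,AP,DP}.

\begin{lemma} \label{beurling}
Let $\sM \neq \{0\}$ be right invariant, and suppose that $\sM = \C H + \bigoplus_k \sM \z_k$ for some $H \in \sM$. Then $\sM = \Theta \hardy$ for an NC inner $\Theta$, which is unique up to a unimodular constant.
\end{lemma}

\begin{proof}
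The wandering space $\sW := \sM \ominus \bigoplus_k \sM \z_k$ has dimension at most one. Iterating the identity $\sM = \sW \oplus \bigoplus_k \sM \z_k$ gives
$$ \sM = \bigoplus_{|\alpha|<n} \sW \z^\alpha \ \oplus \ \bigoplus_{|\alpha|=n} \sM \z^\alpha, \qquad n \geq 1. $$
An element of $\sM$ orthogonal to every $\sW \z^\alpha$ therefore has no terms of degree less than $n$, for any $n$, and so is zero. Hence $\sW = \C\Theta$ for a vector $\Theta$ of norm one, and the $\Theta \z^\alpha$ form an orthonormal basis of $\sM$. This says that $\Theta$ is inner and $\sM = \Theta\hardy$. Any other inner generator of $\sM$ also lies in $\sW$ and has norm one.
\end{proof}

\begin{cor}[Inner-outer factorization] \label{io}
Any non-zero $H \in \hardy$ can be written as $H = \Theta F$ with $\Theta$ NC inner and $F$ NC outer, uniquely up to unimodular constants. Moreover $[H] = \Theta \hardy$, and if $H \in \mult$ then $F \in \mult$.
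\end{cor}

\begin{proof}
The closed subspace $\C H + \bigoplus_k [H]\z_k$ of $[H]$ contains $Hq$ for every polynomial $q$, so Lemma \ref{beurling} applies to $[H]$. If $H = \Theta F$ with $\Theta$ inner and $F \in \hardy$, then $[H] = \Theta [F]$, so $F$ is outer exactly when $[H] = \Theta\hardy$. This gives existence and uniqueness. The last claim holds because $\|Fq\| = \|Hq\|$ for polynomials $q$.
\end{proof}

\section{NC Varieties and division} \label{sec:var}

The following definitions are those of \cite[Section 3]{JMS}.

\begin{defn}
The \emph{left NC variety} and the \emph{singularity space} of $H \in \hardy$ are
\begin{align*}
\Sing(H) &:= \{ (Z,y) \mid Z \in \ball, \ y \perp \Ran H(Z) \}, \\
\sS(H) &:= \{ g \in \hardy \mid y \perp \Ran g(Z) \text{ for all } (Z,y) \in \Sing(H) \}.
\end{align*}
An NC inner $\Theta$ is \emph{Blaschke} if $\sS(\Theta) = \Theta \hardy$, and \emph{singular} if $\sS(\Theta) = \hardy$.
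\end{defn}

The space $\sS(H)$ contains $H$, is closed by \eqref{eval}, and is right invariant. Multiplying $H$ on the right by a unit does not change $\Ran H(Z)$, and so does not change the variety.

\begin{thm} \label{division}
If $0 \neq H \in \hardy$, then $\sS(H) = \hardy \cap H \sO$.
\end{thm}

\begin{lemma} \label{outer}
Every NC outer $F \in \hardy$ is a unit.
\end{lemma}

\begin{proof}
Fix $0<r<1$, and choose a polynomial $q$ with $\|1 - Fq\| < \sqrt{1-r^2}$. By \eqref{eval}, $\| I - F(rL)q(rL) \| < 1$. So $F(rL)q(rL)$ is invertible and $F(rL)$ is onto. In particular $F_r h = 1$ for some $h \in \hardy$. Thus $F$ has a formal inverse, and $(F^{-1})_r = h \in \hardy$. As $r$ was arbitrary, $F^{-1} \in \sO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
If $g = Hu \in \hardy$ with $u \in \sO$, then $\Ran g(Z) \subseteq \Ran H(Z)$ for every $Z$, so $g \in \sS(H)$.

Conversely, let $g \in \sS(H)$ and $0<r<1$. If $y \perp \Ran H(rL)$, then $(rL,y) \in \Sing(H)$, so $y$ is orthogonal to $g(rL)1 = g_r$. Hence $g_r$ lies in the closure of $\Ran H(rL)$, which is $[H_r]$. Take the inner-outer factorization $H_r = \Theta F$. By Lemma \ref{outer},
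$$ g_r \in [H_r] = \Theta \hardy = H_r F^{-1} \hardy \subseteq H_r \sO . $$
Undoing the dilation, we get $g = Hu$ for a formal series $u$ with $u_r \in \sO$. Since $H$ can be cancelled, $u$ does not depend on $r$. So $u_{r^2} \in \hardy$ for all $0<r<1$, that is, $u \in \sO$.
\end{proof}

\begin{cor} \label{singular}
For an NC inner $S$, the following are equivalent: \textup{(i)} $S$ is singular; \textup{(ii)} $S$ is a unit; \textup{(iii)} $S(Z)$ is invertible for every $Z \in \ball$.
\end{cor}

\begin{proof}
If (i) holds, then $1 \in \sS(S) \subseteq S\sO$, which gives (ii). Clearly (ii) implies (iii). If (iii) holds, then $y=0$ for every $(Z,y) \in \Sing(S)$, which gives (i).
\end{proof}

\section{NC Blaschke-Singular-Outer Factorization} \label{sec:main}

\begin{thm} \label{main}
Let $p \in \{2,\infty\}$ and $0 \neq H \in \mathbb{H}^p_d$. Then $H = B \cdot S \cdot F$, where $B$ is NC Blaschke inner, $S$ is NC singular inner and $F \in \mathbb{H}^p_d$ is NC outer. In any such factorization $\Sing(B) = \Sing(H)$, and the factors are unique up to unimodular constants.
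\end{thm}

\begin{proof}
\emph{The singularity space has one generator.} Let $g \in \sS(H)$. By Theorem \ref{division}, $g = Hu$ with $u \in \sO$. Sort the terms of $u$ by their last letter:
$$ u = u(0) + \sum_k u^{(k)} \z_k, \qquad u^{(k)} := \sum_\alpha \hat u_{\alpha k} \z^\alpha . $$
Each $u^{(k)}$ is in $\sO$, since $r \| (u^{(k)})_r \| \leq \|u_r\|$. Multiplying on the left by $H$ gives
\begin{equation} \label{key}
g - u(0) H = \sum_k \big( H u^{(k)} \big) \z_k .
\end{equation}
The left side is square-summable, and the summands on the right are supported on disjoint sets of words. Therefore each $Hu^{(k)}$ lies in $\hardy \cap H\sO = \sS(H)$. Now \eqref{key} shows that
$$ \sS(H) = \C H + \bigoplus_k \sS(H) \z_k, $$
and Lemma \ref{beurling} gives an NC inner $B$ with $\sS(H) = B\hardy$.

\emph{Existence.} Since $H \in \sS(H) = B\hardy$, we have $H = BG$ with $G \in \hardy$. Since $B \in \sS(H) \subseteq H\sO$, we have $B = Hv$ with $v \in \sO$. Cancelling $B$ from $B = BGv$ gives $Gv = 1$, so $G$ is a unit. Hence $\Sing(B) = \Sing(H)$ and $\sS(B) = \sS(H) = B\hardy$, which says that $B$ is Blaschke.

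Let $G = SF$ be the inner-outer factorization of $G$. Then $S(Fv) = 1$, so $S$ is singular by Corollary \ref{singular}. Finally, $H = (BS)F$ is the inner-outer factorization of $H$, so $F \in \mult$ when $H \in \mult$, by Corollary \ref{io}.

\emph{Uniqueness.} Let $H = B'S'F'$ with $B'$ Blaschke, $S'$ singular and $F'$ outer. By Corollary \ref{singular} and Lemma \ref{outer}, $S'F'$ is a unit, so $\Sing(B') = \Sing(H)$. Hence $B'\hardy = \sS(B') = \sS(H)$, and $B' = cB$ with $|c|=1$ by Lemma \ref{beurling}. Cancelling $B$ leaves $(cS')F' = SF$, and the uniqueness in Corollary \ref{io} finishes the proof.
\end{proof}

\begin{remark}
The proof applies unchanged when $d = \infty$. Sums over the letters, or over the words of a fixed length, are then infinite. They converge in norm, by the row and column estimate applied to their tails in the case of \eqref{eval}, and by orthogonality in the case of \eqref{key}.
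\end{remark}

\begin{remark}
When $d=1$ we have $\sO = \Hol(\D)$, and Theorem \ref{division} identifies $\sS(h)$ with the subspace $H^2(\D) \cap h \cdot \Hol(\D)$ of the introduction. So $B$ is the Blaschke product of $h$, and Theorem \ref{main} is the classical factorization.
\end{remark}

\section{Outlook} \label{sec:outlook}

Our proof uses the infinite level of the variety only at the points $rL$, in Theorem \ref{division}. Jury, Martin and Shamovich ask whether that level can be left out of the definition of $\sS(H)$, and show that it can when $H$ is a polynomial \cite[Section 5]{JMS}. Theorem \ref{main} does not depend on the answer, and we do not address it here. By Theorem \ref{division}, their question is one about divisibility.

\begin{quest}
Let $g, H \in \hardy$ with $H \neq 0$, and suppose that $\Ran g(Z) \subseteq \Ran H(Z)$ for every tuple of finite matrices $Z \in \ball$. Must $g$ belong to $H\sO$?
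\end{quest}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AP} A.~Arias and G.~Popescu, \emph{Factorization and reflexivity on Fock spaces}, Integral Equations Operator Theory \textbf{23} (1995), 268--286.

\bibitem{AMS} M.~L.~Augat, R.~T.~W.~Martin and E.~Shamovich, \emph{Rings of non-commutative functions and their fields of fractions}, arXiv:2509.21270 (2025).

\bibitem{Cohn} P.~M.~Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DP} K.~R.~Davidson and D.~R.~Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras}, Proc. London Math. Soc. \textbf{78} (1999), 401--430.

\bibitem{HM} J.~W.~Helton and S.~McCullough, \emph{A Positivstellensatz for non-commutative polynomials}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3721--3737.

\bibitem{Hoff} K.~Hoffman, \emph{Banach Spaces of Analytic Functions}, Prentice-Hall, 1962.

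\bibitem{JMS} M.~T.~Jury, R.~T.~W.~Martin and E.~Shamovich, \emph{Blaschke--singular--outer factorization of free non-commutative functions}, Adv. Math. \textbf{384} (2021), 107720. Statement numbers refer to arXiv:2001.04496.

\bibitem{KS} P.~Kumar and J.~Sampat, \emph{Jordan jet theory: a spectral language for analytic zero-sets and factorization}, arXiv:2612.07345 (2026).

\bibitem{Pop-char} G.~Popescu, \emph{Characteristic functions for infinite sequences of noncommuting operators}, J. Operator Theory \textbf{22} (1989), 51--71.

\bibitem{Pop-mult} G.~Popescu, \emph{Multi-analytic operators and some factorization theorems}, Indiana Univ. Math. J. \textbf{38} (1989), 693--710.

\bibitem{Pop-freeholo} G.~Popescu, \emph{Free holomorphic functions on the unit ball of $B(\mathcal{H})^n$}, J. Funct. Anal. \textbf{241} (2006), 268--333.

\bibitem{Richter} S.~Richter, \emph{Invariant subspaces in Banach spaces of analytic functions}, Trans. Amer. Math. Soc. \textbf{304} (1987), 585--616.

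\bibitem{Riesz} F.~Riesz, \emph{\"Uber die Randwerte einer analytischen Funktion}, Math. Z. \textbf{18} (1923), 87--95.

\bibitem{SSS} G.~Salomon, O.~M.~Shalit and E.~Shamovich, \emph{Algebras of bounded noncommutative analytic functions on subvarieties of the noncommutative unit ball}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8639--8690.

\end{thebibliography}

\end{document}
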